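\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[bookmarksnumbered=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kF}{k_{\mathrm{F}}}
\newcommand{\BF}{B_{\mathrm{F}}}
\newcommand{\RPA}{\mathrm{RPA}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\GS}{\mathrm{gs}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
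\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\title{A Short Proof of the Random Phase Approximation for the Momentum Distribution of a Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikter, Lill, and Naidu proved that the random phase approximation describes the momentum distribution of a trial state which attains the correlation energy of a mean-field Fermi gas with Coulomb interaction. We give a short proof of their theorem. We conjugate a single annihilation operator instead of the occupation number. Duhamel's formula is then needed only once, and no bootstrap is required. The remainder is small because a circle contains few lattice points. One argument covers Coulomb potentials and potentials with summable Fourier transform, both inside and outside the Fermi ball. In the Coulomb case it lowers the exponent of the Fermi momentum in the error bound from $-7/6$ to $-4/3$.
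\end{abstract}

\section{Introduction and Main Result}
\label{sec:intro}

Let $\kF\ge1$, let $\BF:=\{k\in\Z^3:|k|\le\kF\}$ be the Fermi ball, and let $\BF^c:=\Z^3\setminus\BF$. We study $N:=|\BF|$ spinless fermions on $\T^3=\R^3/(2\pi\Z^3)$ with the mean-field Hamiltonian
\begin{equation}
 H_N:=-\sum_{j=1}^N\Delta_{x_j}+\kF^{-1}\sum_{1\le i<j\le N}V(x_i-x_j)
 \qquad\text{on } L^2_{\mathrm a}(\T^{3N})\;.
\end{equation}
We write $E_\GS:=\inf\sigma(H_N)$ and $\hat V(\ell):=\int V(x)e^{-i\ell\cdot x}\di x$. The mode $\hat V(0)$ only shifts $H_N$ by a constant, so we set it to zero. If $c_q$ annihilates the normalized plane wave of momentum $q\in\Z^3$, the momentum distribution of a state $\Psi$ is
\begin{equation}
 n(q):=\langle\Psi,c_q^*c_q\Psi\rangle\;.
\end{equation}
For $V=0$ the ground state is the Slater determinant $\Psi_\FS$ of the plane waves with momenta in $\BF$, and $n$ is the indicator function of $\BF$. The question is how this step profile changes in a state that resolves the correlation energy.

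\paragraph{The Problem in Context}
In the mean-field regime, the correlation energy was first computed to second order in the potential \cite{HPR20}. The full random phase approximation (RPA) was then justified by bosonizing particle--hole pairs, either in patches of the Fermi surface \cite{BNP+20,BNP+21,BPSS23} or individually \cite{CHN23a}. For the Coulomb potential, Christiansen, Hainzl, and Nam obtained an upper bound from an explicit trial state \cite{CHN23b} and later a matching lower bound \cite{CHN24}.

The RPA formula for the momentum distribution is due to Daniel and Vosko \cite{DV60}. Its mean-field version was derived by Benedikter and Lill \cite{BL25} for a trial state built from patches, and by Benedikter, Lill, and Naidu \cite{BLN25} for the trial state of \cite{CHN23b}. Ou Yang \cite{OY25} treated the latter state independently, for all $\hat V\in\ell^2$. After subtracting an explicit exchange term, that work reaches an error of order $\kF^{-3/2+\delta}$, a refinement we do not pursue. The dilute gas is considered in \cite{BGLL26}.

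The proofs in \cite{BL25,BLN25,OY25} all conjugate the occupation number and control the errors by a bootstrap. In \cite{BLN25} this involves an infinite commutator expansion, fourteen families of normal-ordered error terms, and two rounds of bootstrap. Our aim is to prove the main theorem of \cite{BLN25} without these steps.

\subsection{Main Result}

For $\ell\in\Z^3\setminus\{0\}$ and $p\in L_\ell:=\BF^c\cap(\BF+\ell)$, let
\begin{equation}
 \lambda_{\ell,p}:=\frac{|p|^2-|p-\ell|^2}{2}\;,\qquad
 g_\ell:=\frac{\kF^{-1}\hat V(\ell)}{2(2\pi)^3}\;,\qquad
 D_\ell(s):=1+2g_\ell\sum_{p\in L_\ell}\frac{\lambda_{\ell,p}}{s^2+\lambda_{\ell,p}^2}\;,
\end{equation}
and
\begin{equation}\label{eq:I}
 I_\ell(p):=\frac{g_\ell}{\pi}\int_0^\infty\frac{s^2-\lambda_{\ell,p}^2}{(s^2+\lambda_{\ell,p}^2)^2}\,\frac{\di s}{D_\ell(s)}\;.
\end{equation}
The RPA correction to the step profile is
\begin{equation}\label{eq:nRPA}
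 n^\RPA(q):=\begin{cases}
 \sum_{\ell:\,q\in L_\ell}I_\ell(q)&\text{for }q\in\BF^c\;,\\[2pt]
 \sum_{\ell:\,q+\ell\in L_\ell}I_\ell(q+\ell)&\text{for }q\in\BF\;.
 \end{cases}
\end{equation}
Given a state, we define the error $\cE(q)\in\R$ by
\begin{equation}\label{eq:defE}
 n(q)=\begin{cases}
 n^\RPA(q)+\cE(q)&\text{for }q\in\BF^c\;,\\
 1-n^\RPA(q)+\cE(q)&\text{for }q\in\BF\;.
 \end{cases}
\end{equation}
Its size will depend on the distance in energy from the Fermi surface,
\begin{equation}
 e(q):=\Big||q|^2-\inf_{p\in\BF^c}|p|^2+\frac12\Big|\ge\frac12\;.
\end{equation}

\begin{theorem}[Main result]\label{thm:main}
Let $\hat V\ge0$ be radial and decreasing on $\Z^3\setminus\{0\}$, with $\hat V(\ell)\le C|\ell|^{-2}$. There are normalized states $\Psi_N\in L^2_{\mathrm a}(\T^{3N})$ with the following property. For every $\delta>0$ there is $C_\delta>0$ such that, for all $\kF\ge1$ and $q\in\Z^3$,
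\begin{align}
 \langle\Psi_N,H_N\Psi_N\rangle-E_\GS&\le C_\delta\,\kF^{1-\frac16+\delta}\;,\label{eq:energy}\\
 |\cE(q)|&\le C_\delta\,\kF^{-\frac43+\delta}e(q)^{-1}\;.\label{eq:coulomb}
\end{align}
If also $\sum_\ell\hat V(\ell)<\infty$, then
\begin{equation}\label{eq:summable}
 |\cE(q)|\le C_\delta\,\kF^{-2+\delta}e(q)^{-1}\;.
\end{equation}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item This is \cite[Thm.~1.1]{BLN25}, with $-\frac43$ in place of $-\frac76$ in \eqref{eq:coulomb}. Momenta with $|q|=\kF$ lie in $\BF$, and so fall under the second case of \eqref{eq:defE}.

\item The proof rests on two observations. First, an occupation number is a squared norm, so it suffices to approximate one vector. We do this with an explicit cubic operator, given in \eqref{eq:Y}. An operator of this form appears in \cite[Sec.~1.2]{CHN24}, where it motivates a factorization of the Hamiltonian; here we estimate the error of the approximation. Second, $\sum_{p\in L_\ell}\lambda_{\ell,p}^{-2}\le C_\eps\kF^\eps$ uniformly in $\ell$. This gains almost a factor $\kF$ over the bound obtained from $\lambda_{\ell,p}^{-2}\le2\lambda_{\ell,p}^{-1}$, and it is why a plain norm estimate is precise enough for \eqref{eq:summable}.

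\item The proof also shows that, for every $\eps>0$,
\begin{equation}\label{eq:size}
 n^\RPA(q)+|n(q)-\mathbf 1_{\BF}(q)|\le C_\eps\min\big\{\kF^{-1}e(q)^{-1},\ \kF^{-2+\eps}\big\}\;.
\end{equation}
So the order $\kF^{-1}e(q)^{-1}$, expected to be sharp in \cite{BLN25}, is not attained when $e(q)\le\kF^{1-c}$ with $c>0$. For the smallest values of $e(q)$, the error bounds of the theorem, here as in \cite{BLN25}, exceed $n^\RPA(q)$.
\end{enumerate}
\end{remarks}

Both \eqref{eq:coulomb} and \eqref{eq:summable} are cases of the following statement.

\begin{proposition}[Momentum distribution]\label{prop:main}
Let $\hat V(\ell)=\hat V(-\ell)\ge0$ and $\hat V\in\ell^r(\Z^3)$ for some $r\in[1,2]$. Let $\Psi_N$ be the state \eqref{eq:trial}. For every $\eps>0$ there is $C_\eps>0$ such that, for all $\kF\ge1$ and $q\in\Z^3$, the bound \eqref{eq:size} holds and
\begin{equation}\label{eq:prop}
 |\cE(q)|\le C_\eps\,\kF^{-\frac2r+\eps}e(q)^{-1}\;.
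\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the state \eqref{eq:trial}. Since $\hat V\in\ell^r$ for every $r>\frac32$, Proposition~\ref{prop:main} gives \eqref{eq:coulomb}. The case $r=1$ gives \eqref{eq:summable}.

As in \cite{BLN25}, the energy bound is a consequence of two results of Christiansen, Hainzl, and Nam. Let $E_\FS:=\langle\Psi_\FS,H_N\Psi_\FS\rangle$, and let $E_\corr$ be the sum of the explicit bosonic and exchange energies in \cite[Thm.~1.1]{CHN23b}. That theorem is proved by showing that, as $\kF\to\infty$, the state \eqref{eq:trial} satisfies
\[
 \langle\Psi_N,H_N\Psi_N\rangle\le E_\FS+E_\corr+C\Big(\sum_\ell\hat V(\ell)^2\min\{|\ell|,\kF\}\Big)^{1/2}\;.
\]
The last term is at most $C\kF^{1/2}$. Under our hypotheses, \cite[Cor.~1.3]{CHN24} states that $E_\GS=E_\FS+E_\corr+O(\kF^{5/6+\delta})$ for every $\delta>0$. Subtracting gives \eqref{eq:energy} for large $\kF$.

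A bounded range of $\kF$ affects only the constants. On such a range $E_\FS-E_\GS$ and $E_\corr$ are bounded. Below the threshold of the cited upper bound we may therefore use $\Psi_\FS$ itself, for which $|\cE(q)|=n^\RPA(q)\le Ce(q)^{-1}$ by \eqref{eq:size}.
\end{proof}

It remains to prove Proposition~\ref{prop:main}. Apart from textbook facts, the only result we quote for this is the first lattice sum in Lemma~\ref{lem:sums}. Section~\ref{sec:trial} defines the trial state and Section~\ref{sec:duhamel} contains the algebra. After the preliminary bounds of Section~\ref{sec:prelim}, we estimate the remainder in Section~\ref{sec:error} and evaluate the main term in Section~\ref{sec:leading}. Section~\ref{sec:conclusion} combines the two. From now on $\hat V$ is as in Proposition~\ref{prop:main}; in particular $\hat V\in\ell^2$. Constants $C$ depend only on $\hat V$ and $r$, and constants $C_\eps$ also on $\eps$.

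\section{Trial State Construction}
\label{sec:trial}

On the fermionic Fock space over $L^2(\T^3)$, put $a_j:=c_j$ for $j\in\BF^c$ and $a_j:=c_j^*$ for $j\in\BF$. These operators satisfy the canonical anticommutation relations (CAR), and they all annihilate $\Omega:=\Psi_\FS$. The number of excitations is $\cN:=\sum_ja_j^*a_j$.

Let $\cP:=\BF^c\times\BF$ be the set of particle--hole pairs. It is the disjoint union of the finite sets $\cP_\ell:=\{(p,p-\ell):p\in L_\ell\}$. For $x=(p,h)\in\cP_\ell$ we write
\begin{equation}\label{eq:lambda}
 b_x:=a_ha_p\;,\qquad\lambda_x:=\lambda_{\ell,p}=\tfrac12\big(e(p)+e(h)\big)\;.
\end{equation}
For real, finitely supported $f\in\ell^2(\cP)$, let $b(f):=\sum_xf(x)b_x$ and $b^*(f):=b(f)^*$. Let $(u_x)$ be the standard basis of $\ell^2(\cP)$. To treat particles and holes together, we define $u_{jk}$ for all $j,k\in\Z^3$ by
\[
 u_{ph}:=u_{(p,h)}\;,\qquad u_{hp}:=-u_{(p,h)}\qquad\text{for }(p,h)\in\cP\;,
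\]
and by $u_{jk}:=0$ if $j$ and $k$ lie on the same side of the Fermi surface. The CAR then give, for every $j\in\Z^3$,
\begin{equation}\label{eq:ba}
 [b(f),a_j^*]=\sum_k\langle u_{jk},f\rangle\,a_k\;.
\end{equation}

On $\ell^2(\cP_\ell)$, let $\Lambda$ be the diagonal matrix with entries $\lambda_x$, and let $P$ be the matrix all of whose entries are $g_\ell$. Set
\begin{equation}\label{eq:K}
 E:=\big(\Lambda^2+2\Lambda^{1/2}P\Lambda^{1/2}\big)^{1/2}\;,\qquad
 K(\ell):=-\tfrac12\log\big(\Lambda^{-1/2}E\Lambda^{-1/2}\big)\;.
\end{equation}
Since $\hat V$ is even, $K:=\bigoplus_\ell K(\ell)$ commutes with the reflection $Ju_x:=u_{-x}$. Hence $G:=JK$ is real and symmetric, and
\begin{equation}\label{eq:GK}
 \sinh(tG)=J\sinh(tK)\;,\qquad\cosh(tG)=\cosh(tK)\;.
\end{equation}
In this notation, the trial state of \cite{CHN23b} is
\begin{equation}\label{eq:trial}
 \Psi_N:=e^{-S}\Omega\;,\qquad S:=A-A^*\;,\qquad A:=\frac12\sum_{x,y\in\cP}G_{xy}\,b_xb_y\;.
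\end{equation}
We also write $\xi_t:=e^{-tS}\Omega$.

The operator $S$ preserves the number of fermions, and $\cN$ is bounded on each subspace with a fixed number of fermions. By the estimates of Sections~\ref{sec:prelim} and~\ref{sec:error}, all operator series below converge in norm on these subspaces, uniformly in $t\in[0,1]$. We may thus commute and differentiate them term by term.

\section{Duhamel Expansion}
\label{sec:duhamel}

The number $\|a_q\Psi_N\|^2$ equals $n(q)$ for $q\in\BF^c$ and $1-n(q)$ for $q\in\BF$. In both cases,
\begin{equation}\label{eq:Enorm}
 |\cE(q)|=\big|\,\|a_q\Psi_N\|^2-n^\RPA(q)\big|\;.
\end{equation}
To approximate the vector $a_q\Psi_N$ we need two commutators. Note that $S^*=-S$ implies $[S,X^*]=[S,X]^*$.

\begin{lemma}[Commutators]\label{lem:comm}
Let $G^\ex_{(p,h),(p',h')}:=G_{(p,h'),(p',h)}$. Then
\begin{align}
 [S,a_j^*]&=T_j\;,& T_j&:=\sum_ka_k\,b(Gu_{jk})\;,\label{eq:T}\\
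 [S,b^*(f)]&=b(Gf)+\cR(f)\;,& \cR(f)&:=\sum_{j,k}\langle u_{jk},f\rangle\,a_j^*T_k-b(G^\ex f)\;.\label{eq:R}
\end{align}
\end{lemma}

\begin{proof}
The operator $A^*$ commutes with $a_j^*$, and each $b_x$ commutes with each $a_k$. By the symmetry of $G$ and \eqref{eq:ba},
\[
 [S,a_j^*]=\sum_{x}[b_x,a_j^*]\,b(Gu_x)=T_j\;.
\]
For \eqref{eq:R} it suffices to take $f=u_{ph}$ with $(p,h)\in\cP$. Then
\[
 [S,a_p^*a_h^*]=T_pa_h^*+a_p^*T_h=\{T_p,a_h^*\}+a_p^*T_h-a_h^*T_p\;,
\]
and by \eqref{eq:ba},
\[
 \{T_p,a_h^*\}=b(Gu_{ph})+\sum_{h'\in\BF}a_{h'}\,[b(Gu_{ph'}),a_h^*]=b(Gu_{ph})-b(G^\ex u_{ph})\;.\qedhere
\]
\end{proof}

Fix $q\in\Z^3$. For $t\in[0,1]$ and $k\in\Z^3$ let
\[
 \sigma_k:=\sinh(tG)\,u_{qk}\;,\qquad\gamma_k:=(\cosh(tG)-1)\,u_{qk}\;.
\]
Our approximation to $e^{tS}a_qe^{-tS}$ is
\begin{equation}\label{eq:Y}
 Y_t:=a_q+\sum_ka_k^*\big(b^*(\sigma_k)+b(\gamma_k)\big)\;.
\end{equation}

\begin{proposition}[Duhamel formula]\label{prop:duhamel}
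With $\Phi_q:=Y_1\Omega$ we have
\begin{equation}\label{eq:duhamel}
 a_q\Psi_N=e^{-S}\Phi_q+\int_0^1e^{-tS}\,W_t\,\xi_{1-t}\,\di t\;,
\end{equation}
where
\begin{equation}\label{eq:W}
 W_t:=\sum_kT_k\big(b^*(\sigma_k)+b(\gamma_k)\big)+\sum_ka_k^*\big(\cR(\sigma_k)+\cR(\gamma_k)^*\big)\;.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:comm} and its adjoint give $[S,a_q]=T_q^*=\sum_ka_k^*b^*(Gu_{qk})$ and
\[
 [S,Y_t]=\sum_ka_k^*\big(b^*(Gu_{qk}+G\gamma_k)+b(G\sigma_k)\big)+W_t\;.
\]
The sum on the right is $\partial_tY_t$, because $\partial_t\sigma_k=Gu_{qk}+G\gamma_k$ and $\partial_t\gamma_k=G\sigma_k$. Hence the derivative of $e^{-tS}Y_t\xi_{1-t}$ is $-e^{-tS}W_t\xi_{1-t}$. Integrate over $[0,1]$ and use $Y_0=a_q$.
\end{proof}

\section{Preliminary Bounds}
\label{sec:prelim}

The second bound in the next lemma comes from the classical estimate for lattice points on plane sections of a sphere; see \cite[Sec.~2]{BR12}. We include its proof.

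\begin{lemma}[Lattice sums]\label{lem:sums}
For all $\ell\ne0$ and $\eps>0$,
\begin{equation}\label{eq:sums}
 \sum_{x\in\cP_\ell}\lambda_x^{-1}\le C\kF\;,\qquad
 \sum_{x\in\cP_\ell}\lambda_x^{-2}\le C_\eps\kF^{\eps}\;.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is \cite[Prop.~A.2]{CHN23a}. If $|\ell|>3\kF$, the second follows from $\lambda_x\ge\kF^2$ and $|\cP_\ell|\le C\kF^3$. So let $|\ell|\le3\kF$, which implies $|p|\le4\kF$ for $p\in L_\ell$.

We claim that, for given integers $m$ and $n$, at most $C_\eps\kF^\eps$ points $p\in L_\ell$ satisfy $p\cdot\ell=m$ and $|p|^2=n$. After permuting coordinates we may assume $(\ell_1,\ell_2)\ne0$. Given $m$, the integers
\[
 \alpha:=|\ell|^2p_3-\ell_3m\;,\qquad\beta:=\ell_2p_1-\ell_1p_2
\]
determine $p$. The identity $(\ell_1^2+\ell_2^2)(n-p_3^2)=(m-\ell_3p_3)^2+\beta^2$ can be rewritten as
\[
 \alpha^2+|\ell|^2\beta^2=(\ell_1^2+\ell_2^2)(|\ell|^2n-m^2)=:M\le C\kF^6\;.
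\]
If $M=0$, there is only one solution $(\alpha,\beta)$. Otherwise $\alpha+i|\ell|\beta$ is an algebraic integer of norm $M$ in the imaginary quadratic field $\mathbb Q(i|\ell|)$. Such a field has at most six units and at most $d(M)$ ideals of norm $M$, where $d$ is the divisor function. The claim follows from $6d(M)\le C_\eps M^{\eps/6}$.

Now $\nu:=2\lambda_{\ell,p}=2p\cdot\ell-|\ell|^2$ is an integer in $[1,16\kF^2]$. Fixing $\nu$ fixes $p\cdot\ell$. It also leaves at most $\nu$ values for $|p|^2$, since $\kF^2<|p|^2=|p-\ell|^2+\nu\le\kF^2+\nu$. Therefore
\[
 \sum_{x\in\cP_\ell}\lambda_x^{-2}\le C_\eps\kF^\eps\sum_{1\le\nu\le16\kF^2}\frac{\nu}{\nu^2}\le C_\eps\kF^{2\eps}\;.\qedhere
\]
\end{proof}

All errors will be measured by
\begin{equation}\label{eq:kappa}
 \kappa:=\kF^{-1}\sup_{\ell\ne0}\Big(\sum_{x\in\cP_\ell}\lambda_x^{-2}\Big)^{1/2}\le C_\eps\kF^{-1+\eps}\;,\qquad
 \rho(j):=\min\big\{\kappa,\ (\kF e(j))^{-1/2}\big\}\;.
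\end{equation}
In particular $\kappa\le C$. The entrywise bound \eqref{eq:entries} below, and the method used to prove it, are from \cite[Sec.~3]{CHN23b}. We give the argument because it also yields the formulas needed in Section~\ref{sec:leading}.

\begin{lemma}[Bounds on the kernel]\label{lem:kernel}
Let $t\in[0,1]$ and let $F$ be one of $G$, $\sinh(tG)$, $\cosh(tG)-1$. For $x\in\cP_\ell$, the vector $Fu_x$ is supported in $\cP_{-\ell}$ in the first two cases and in $\cP_\ell$ in the third, and
\begin{equation}\label{eq:entries}
 |F_{xy}|\le\frac{g_\ell}{\lambda_x+\lambda_y}\;.
\end{equation}
Moreover, with $\eta_j:=\big(\sum_k\|Gu_{jk}\|^2\big)^{1/2}$,
\begin{equation}\label{eq:columns}
 \|Fu_{jk}\|\le C\hat V(j-k)\rho(j)\;,\qquad\eta_j\le C\kappa\;,\qquad\sum_j\eta_j^2\le C\;.
\end{equation}
\end{lemma}

\begin{proof}
The supports are read off from \eqref{eq:GK}. We now work on $\ell^2(\cP_\ell)$. Since $P$ has rank at most one, the Sherman--Morrison formula gives
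\[
 Q(s):=\frac1{\Lambda^2+s^2}-\frac1{E^2+s^2}
 =\frac2{D_\ell(s)}\,\frac{\Lambda^{1/2}}{\Lambda^2+s^2}\,P\,\frac{\Lambda^{1/2}}{\Lambda^2+s^2}\ge0\;.
\]
By functional calculus, $E-\Lambda=\frac2\pi\int_0^\infty s^2Q(s)\di s$ and $\Lambda^{-1}-E^{-1}=\frac2\pi\int_0^\infty Q(s)\di s$. Inserting this into \eqref{eq:K}, we obtain for $x,y\in\cP_\ell$
\begin{align}
 (e^{-2K}-1)_{xy}&=\frac{4g_\ell}\pi\int_0^\infty\frac{s^2}{(s^2+\lambda_x^2)(s^2+\lambda_y^2)}\,\frac{\di s}{D_\ell(s)}\le\frac{2g_\ell}{\lambda_x+\lambda_y}\;,\label{eq:minus}\\
 (1-e^{2K})_{xy}&=\frac{4g_\ell}\pi\int_0^\infty\frac{\lambda_x\lambda_y}{(s^2+\lambda_x^2)(s^2+\lambda_y^2)}\,\frac{\di s}{D_\ell(s)}\ge0\;,\label{eq:plus}
\end{align}
where the upper bound uses $D_\ell\ge1$. The matrix $Z:=1-e^{2K}$ has non-negative entries, and its spectrum lies in $[0,1)$ because $Q\ge0$. Hence $-2K=\sum_{n\ge1}Z^n/n$ has non-negative entries. As power series in $-K$, the matrices $-K$, $\sinh(-tK)$, and $\cosh(tK)-1$ have non-negative coefficients, bounded by those of $\frac12(e^{-2K}-1)$. So \eqref{eq:entries} follows from \eqref{eq:minus}, \eqref{eq:GK}, and $\lambda_{-x}=\lambda_x$.

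By \eqref{eq:entries} and Lemma~\ref{lem:sums},
\[
 \|Fu_x\|^2\le g_\ell^2\sum_{y\in\cP_\ell}(\lambda_x+\lambda_y)^{-2}\le C\hat V(\ell)^2\min\big\{\kappa^2,\ (\kF\lambda_x)^{-1}\big\}\;.
\]
If $x$ contains $j$, then $\lambda_x\ge e(j)/2$. This proves the first bound in \eqref{eq:columns}, and the second follows since $\hat V\in\ell^2$. Summing the last display over $x$ and using Lemma~\ref{lem:sums} again gives $\sum_j\eta_j^2=2\|G\|_\HS^2\le C\sum_\ell\hat V(\ell)^2$.
\end{proof}

For operators on Fock space we use the norms $\tn{X}_m:=\|X(\cN+1)^{-m}\|$, which decrease in $m\ge0$. Let $\Pi_n$ project onto $\{\cN=n\}$. We say that $X$ has degree $d$ if $\cN X=X(\cN+d)$. In that case $\tn X_m=\sup_n(n+1)^{-m}\|X\Pi_n\|$. For operators that have a degree, it follows that
\begin{equation}\label{eq:calculus}
 \tn{X^*}_m\le C\tn X_m\;,\qquad\tn{XX'}_{m+m'}\le C\tn X_m\tn{X'}_{m'}\;.
\end{equation}
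Only finitely many degrees and exponents occur, so the constants are uniform. The next two lemmas go back to \cite{CHN23b}.

\begin{lemma}[Operator estimates]\label{lem:fock}
If the operators $X_j$ all have the same degree, then
\begin{equation}\label{eq:row}
 \tn{\textstyle\sum_ja_j^*X_j}_{m+1/2}\le C\Big(\sum_j\tn{X_j}_m^2\Big)^{1/2}\;.
\end{equation}
Moreover,
\begin{equation}\label{eq:bTA}
 \tn{b(f)}_{1/2}\le C\|f\|\;,\qquad\tn{T_j}_{1/2}\le C\eta_j\;,\qquad\tn{A}_1\le C\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the degree. For $\psi\in\operatorname{ran}\Pi_n$ and $\varphi\in\operatorname{ran}\Pi_{n+d+1}$,
\[
 \sum_j|\langle a_j\varphi,X_j\psi\rangle|\le\|\cN^{1/2}\varphi\|\Big(\sum_j\|X_j\psi\|^2\Big)^{1/2}\;,
\]
which proves \eqref{eq:row}. By the CAR, $\|\sum_kf_{jk}a_k^*\|^2=\sum_k|f_{jk}|^2$ for any kernel $f$. So \eqref{eq:row} with $m=0$ gives $\tn{\sum_{j,k}f_{jk}a_j^*a_k^*}_{1/2}\le C\|f\|$. Taking the adjoint bounds every quadratic expression in annihilation operators, and in particular $b(f)$.

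By \eqref{eq:T}, $T_j=\sum_{i,k,l}w_{ikl}a_ia_ka_l$ with a real kernel of norm $\|w\|\le\eta_j$. We may take $w$ totally antisymmetric, since antisymmetrizing does not increase the norm. Put $B_i:=\sum_{k,l}w_{ikl}a_ka_l$ and $B_{ik}:=\sum_lw_{ikl}a_l$. Normal ordering $T_jT_j^*$ produces $9$ single, $18$ double, and $6$ triple contractions:
\[
 T_j^*T_j+T_jT_j^*=9\sum_iB_i^*B_i-18\sum_{i,k}B_{ik}^*B_{ik}+6\|w\|^2\le C\|w\|^2(\cN+1)\;.
\]
Here we dropped the negative term and applied the quadratic bound to each $B_i$. This bounds $T_j$. Finally, $A^*=\frac12\sum_{p\in\BF^c}a_p^*T_p^*$, so \eqref{eq:row} and \eqref{eq:columns} give $\tn{A}_1^2\le C\sum_p\eta_p^2\le C$.
\end{proof}

\begin{lemma}[Number of excitations]\label{lem:gronwall}
For $t\in[0,1]$ we have $\|(\cN+1)^{3/2}\xi_t\|\le C$.
\end{lemma}

\begin{proof}
Let $\mu(t):=\langle\xi_t,(\cN+1)^3\xi_t\rangle$, so that $\mu(0)=1$. The operator $A^*$ has degree $4$, and $\|A^*\Pi_n\|\le C(n+1)$ by \eqref{eq:bTA}. Hence
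\[
 \mu'(t)=2\operatorname{Re}\sum_n\big((n+5)^3-(n+1)^3\big)\langle\Pi_{n+4}\xi_t,A^*\Pi_n\xi_t\rangle\le C\mu(t)\;,
\]
and Gr\"onwall's lemma applies.
\end{proof}

\section{Many-Body Error Estimates}
\label{sec:error}

We first bound the operator $\cR$ of \eqref{eq:R}, and then the remainder in \eqref{eq:duhamel}.

\begin{lemma}[Commutator error]\label{lem:R}
If $f$ is supported in a single set $\cP_\ell$, then $\tn{\cR(f)}_1\le C\kappa\|f\|$.
\end{lemma}

\begin{proof}
For each $j$ there is at most one $k$ with $\langle u_{jk},f\rangle\ne0$. By \eqref{eq:row}, \eqref{eq:bTA}, and \eqref{eq:columns},
\[
 \tn{\textstyle\sum_{j,k}\langle u_{jk},f\rangle\,a_j^*T_k}_1\le C\Big(\sum_{j,k}\langle u_{jk},f\rangle^2\eta_k^2\Big)^{1/2}\le C\kappa\|f\|\;.
\]
Next let $x=(p,h)$ and $y=(p',h')$. The entry $G^\ex_{xy}$ vanishes unless $p+p'=h+h'$, so for fixed $x$ the pair $y$ is determined by $h'$. By \eqref{eq:lambda}, exchanging the two holes leaves $\lambda_x+\lambda_y$ unchanged. Thus \eqref{eq:entries} gives $|G^\ex_{xy}|\le g_{p-h'}/\lambda_x$, and summing the squares over $h'$ gives $\|G^\ex u_x\|\le C\kF^{-1}\lambda_x^{-1}$. By the Cauchy--Schwarz inequality,
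\[
 \|G^\ex f\|\le C\kF^{-1}\sum_{x\in\cP_\ell}|f(x)|\,\lambda_x^{-1}\le C\kappa\|f\|\;.
\]
Now apply \eqref{eq:bTA} to $b(G^\ex f)$.
\end{proof}

\begin{proposition}[Norm approximation]\label{prop:norm}
For all $q\in\Z^3$,
\begin{equation}\label{eq:norm}
 \|a_q\Psi_N-e^{-S}\Phi_q\|\le C\kappa^{\frac2r-1}\rho(q)\;.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel}, each $\sigma_k$ and each $\gamma_k$ is supported in a single set $\cP_\ell$, and
\[
 \|\sigma_k\|+\|\gamma_k\|\le C\hat V(q-k)\rho(q)\;.
\]
For the first sum in \eqref{eq:W} we use the triangle inequality, \eqref{eq:calculus}, and \eqref{eq:bTA}. For the second we use \eqref{eq:row} and Lemma~\ref{lem:R}, separately for the terms with $\cR$ and with $\cR^*$. This gives
\[
 \tn{W_t}_{3/2}\le C\rho(q)\Big(\sum_k\hat V(q-k)\,\eta_k+\kappa\|\hat V\|_2\Big)\;.
\]
Let $r'\ge2$ be the exponent conjugate to $r$. By H\"older's inequality and \eqref{eq:columns},
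\[
 \sum_k\hat V(q-k)\,\eta_k\le\|\hat V\|_r\,\|\eta\|_2^{2/r'}\|\eta\|_\infty^{1-2/r'}\le C\kappa^{\frac2r-1}\;.
\]
Also $\kappa\le C\kappa^{2/r-1}$, because $\kappa\le C$. The claim now follows from \eqref{eq:duhamel}, the unitarity of $e^{-tS}$, and Lemma~\ref{lem:gronwall}.
\end{proof}

\section{Analysis of the Leading-Order Term}
\label{sec:leading}

In this section $t=1$. Since $a_q$ and $b(\gamma_k)$ annihilate $\Omega$,
\[
 \Phi_q=\sum_ka_k^*\phi_k\;,\qquad\phi_k:=b^*(\sigma_k)\Omega\;,\qquad\|\phi_k\|=\|\sigma_k\|\;.
\]
The CAR split the norm of this vector into a direct term and an exchange term:
\begin{equation}\label{eq:split}
 \|\Phi_q\|^2=\sum_k\|\sigma_k\|^2-\sum_{k,k'}\langle a_{k'}\phi_k,a_k\phi_{k'}\rangle\;.
\end{equation}
The direct term is identified by the same computation as in \cite[Lemma~6.1]{BLN25}.

\begin{lemma}[Direct term]\label{lem:direct}
We have $\sum_k\|\sigma_k\|^2=n^\RPA(q)$, and this quantity is at most $C\rho(q)^2$.
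\end{lemma}

\begin{proof}
For $x=(p,p-\ell)\in\cP_\ell$, formulas \eqref{eq:GK}, \eqref{eq:minus}, and \eqref{eq:plus} give
\[
 \|\sinh(G)u_x\|^2=(\sinh^2K)_{xx}=\tfrac14\big((e^{-2K}-1)-(1-e^{2K})\big)_{xx}=I_\ell(p)\;.
\]
Summing over the pairs $x$ that contain $q$ gives \eqref{eq:nRPA}, both for $q\in\BF^c$ and for $q\in\BF$. The upper bound follows from \eqref{eq:columns}.
\end{proof}

\begin{lemma}[Exchange term]\label{lem:exchange}
We have $\big|\|\Phi_q\|^2-n^\RPA(q)\big|\le C\kF^{-2/r}e(q)^{-1}$.
\end{lemma}

\begin{proof}
We must bound the last sum in \eqref{eq:split}. Only those $k,k'$ contribute which lie on the side of the Fermi surface opposite to $q$. Let $x\in\cP_\ell$ be the pair formed by $q$ and $k$. Then $\sigma_k$ is supported in $\cP_{-\ell}$. The only pair $y\in\cP_{-\ell}$ that can contain $k'$ is formed by $k'$ and $k+k'-q$, and it exists precisely when $k+k'-q$ lies on the same side as $q$. In that case put
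\[
 M_{kk'}:=\frac1{\lambda_x+\lambda_y}=\frac2{e(q)+e(k)+e(k')+e(k+k'-q)}\;,
\]
and put $M_{kk'}:=0$ for all other $k,k'$. The matrix $M$ is symmetric and satisfies
\[
 0\le M_{kk'}\le\frac2{e(q)}\le4\;,\qquad\sum_{k'}M_{kk'}\le\sum_{y\in\cP_{-\ell}}\lambda_y^{-1}\le C\kF\;.
\]
Thus $\|M\|_{\ell^1\to\ell^\infty}\le4$ and, by Schur's test, $\|M\|_{\ell^2\to\ell^2}\le C\kF$. The Riesz--Thorin theorem gives $\|M\|_{\ell^r\to\ell^{r'}}\le C\kF^{2-2/r}$.

The norm $\|a_{k'}\phi_k\|$ equals $|\sigma_k(y)|$ if $y$ exists, and is zero otherwise. By \eqref{eq:entries} it is at most $g_{q-k}M_{kk'}$. Therefore
\[
 \sum_{k,k'}\|a_{k'}\phi_k\|\,\|a_k\phi_{k'}\|\le\frac2{e(q)}\sum_{k,k'}g_{q-k}M_{kk'}\,g_{q-k'}\le\frac{C\kF^{2-2/r}\|g\|_r^2}{e(q)}\;.
\]
Since $\|g\|_r\le C\kF^{-1}$, this is the claim.
\end{proof}

\section{Conclusion of the Proof of Proposition~\ref{prop:main}}
\label{sec:conclusion}

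\begin{proof}[Proof of Proposition~\ref{prop:main}]
By \eqref{eq:row}, \eqref{eq:bTA}, and Lemma~\ref{lem:direct}, we have $\|\Phi_q\|\le C\rho(q)$. Since $\kappa\le C$, Proposition~\ref{prop:norm} then gives $\|a_q\Psi_N\|\le C\rho(q)$. Together with Lemma~\ref{lem:direct} and \eqref{eq:kappa}, this proves \eqref{eq:size}.

Using Proposition~\ref{prop:norm} once more, and then \eqref{eq:kappa}, we obtain
\begin{align*}
 \big|\|a_q\Psi_N\|^2-\|\Phi_q\|^2\big|
 &\le\big(\|a_q\Psi_N\|+\|\Phi_q\|\big)\,\|a_q\Psi_N-e^{-S}\Phi_q\|\\
 &\le C\kappa^{\frac2r-1}\rho(q)^2
 \le C_\eps\,\kF^{1-\frac2r+\eps}\,\kF^{-1}e(q)^{-1}\;.
\end{align*}
Adding the bound of Lemma~\ref{lem:exchange} and recalling \eqref{eq:Enorm} yields \eqref{eq:prop}.
\end{proof}

\begin{thebibliography}{BGLL26}
\footnotesize

\bibitem[BGLL26]{BGLL26}
N.~Benedikter, E.~L. Giacomelli, A.~B. Lauritsen, and S.~Lill.
Mesoscopic observables of the dilute Fermi gas at low energy.
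arXiv:2602.12067.

\bibitem[BL25]{BL25}
N.~Benedikter and S.~Lill.
Momentum distribution of a Fermi gas in the random phase approximation.
arXiv:2310.02706.

\bibitem[BLN25]{BLN25}
N.~Benedikter, S.~Lill, and D.~Naidu.
Momentum distribution of a Fermi gas with Coulomb interaction in the random phase approximation.
arXiv:2511.03654.

\bibitem[BNP$^+$20]{BNP+20}
N.~Benedikter, P.~T. Nam, M.~Porta, B.~Schlein, and R.~Seiringer.
Optimal upper bound for the correlation energy of a Fermi gas in the mean-field regime.
\emph{Commun. Math. Phys.} 374 (2020), 2097--2150.

\bibitem[BNP$^+$21]{BNP+21}
N.~Benedikter, P.~T. Nam, M.~Porta, B.~Schlein, and R.~Seiringer.
Correlation energy of a weakly interacting Fermi gas.
\emph{Invent. Math.} 225 (2021), 885--979.

\bibitem[BPSS23]{BPSS23}
N.~Benedikter, M.~Porta, B.~Schlein, and R.~Seiringer.
Correlation energy of a weakly interacting Fermi gas with large interaction potential.
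\emph{Arch. Ration. Mech. Anal.} 247 (2023), 65.

\bibitem[BR12]{BR12}
J.~Bourgain and Z.~Rudnick.
Restriction of toral eigenfunctions to hypersurfaces and nodal sets.
\emph{Geom. Funct. Anal.} 22 (2012), 878--937.

\bibitem[CHN23a]{CHN23a}
M.~R. Christiansen, C.~Hainzl, and P.~T. Nam.
The random phase approximation for interacting Fermi gases in the mean-field regime.
\emph{Forum Math. Pi} 11 (2023), e32. arXiv:2106.11161.

\bibitem[CHN23b]{CHN23b}
M.~R. Christiansen, C.~Hainzl, and P.~T. Nam.
The Gell-Mann--Brueckner formula for the correlation energy of the electron gas: a rigorous upper bound in the mean-field regime.
\emph{Commun. Math. Phys.} 401 (2023), 1469--1529. arXiv:2208.01581.

\bibitem[CHN24]{CHN24}
M.~R. Christiansen, C.~Hainzl, and P.~T. Nam.
The correlation energy of the electron gas in the mean-field regime.
arXiv:2405.01386.

\bibitem[DV60]{DV60}
E.~Daniel and S.~H. Vosko.
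Momentum distribution of an interacting electron gas.
\emph{Phys. Rev.} 120 (1960), 2041--2044.

\bibitem[HPR20]{HPR20}
C.~Hainzl, M.~Porta, and F.~Rexze.
On the correlation energy of interacting fermionic systems in the mean-field regime.
\emph{Commun. Math. Phys.} 374 (2020), 485--524.

\bibitem[OY25]{OY25}
D.~H. Ou~Yang.
Collective behaviors of an electron gas in the mean-field regime.
arXiv:2512.24666.

\end{thebibliography}

\end{document}
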